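\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\K}{{\mathbb K}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\A}{{\mathcal A}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}

\title[Short words generating rings of characters]{Short words generating the coordinate rings\\ of character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the coordinate ring of the $SL(n)$-character variety of a finitely generated group is generated by traces of words in which every generator and its inverse together occur at most $\lfloor n^2/4\rfloor$ times. This number is optimal for every $n$ and every non-abelian free group.

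In particular, words of length at most $n^2/2$ suffice for two-generator groups. This is less than the length $n(n+1)/2$ that Kuzmin's conjecture would give. The upper bounds extend to the other classical groups.
\end{abstract}

\maketitle

\section{Character Varieties}\label{s_intro}

Fix an algebraically closed field $\K$ of characteristic zero, an integer $n\geq 2$, and a group $\Gamma$ with generators $\gamma_1,\dots,\gamma_N$. For a reductive subgroup $G\subset GL(n,\K)$ we write
$$X_G(\Gamma)=\Hom(\Gamma,G)/\!/G$$
for the character variety. A word $w$ in the letters $\gamma_1^{\pm1},\dots,\gamma_N^{\pm1}$ defines a function $\tau_w([\rho])=\tr\rho(w)$ on it. Let $\deg_i w$ be the number of letters of $w$ equal to $\gamma_i$ or to $\gamma_i^{-1}$, so that the length of $w$ is $|w|=\sum_i\deg_i w$. A word without inverses is called \emph{positive}. We ask how small the words can be if their traces are to generate $\K[X_G(\Gamma)]$.

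The known general answer involves the Nagata--Higman index $\nu_n$. This is the least integer such that the identity $x^n=0$ implies $x_1\cdots x_{\nu_n}=0$ in associative $\K$-algebras without unit. We will use the following result.

\begin{theorem}[Procesi, Razmyslov, Formanek; \cite{Pr,Ra,Fo}]\label{PR}
The polynomial conjugation invariants of $n\times n$ matrices $Z_1,Z_2,\dots$ are generated by the traces of products of at most $\nu_n$ of these matrices. The invariant $\tr(Z_1\cdots Z_{\nu_n})$ is not a polynomial in invariants of smaller degree.
\end{theorem}

Sikora obtained generating sets of this kind for the character varieties of all classical groups. For even $n$, his result uses the multilinear function
$$Q_n(A_1,\dots,A_{n/2})=\sum_{\sigma\in S_n}\sgn(\sigma)\prod_{j=1}^{n/2}(A_j-A_j^T)_{\sigma(2j-1),\sigma(2j)}.$$
Evaluating it at $\rho(w_1),\dots,\rho(w_{n/2})$ gives a function $Q_n(w_1,\dots,w_{n/2})$ on $X_{SO(n,\K)}(\Gamma)$.

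\begin{theorem}[{\cite[Thms 3, 5 and 8]{Si}}]\label{sikora}\ \\
\textup{(1)} The functions $\tau_w$, for positive words $w$ with $|w|\leq\nu_n$, generate $\K[X_{SL(n,\K)}(\Gamma)]$.\\
\textup{(2)} For $G=Sp(n,\K)$, for $G=O(n,\K)$, and for $G=SO(n,\K)$ with $n$ odd, the functions $\tau_w$ generate $\K[X_G(\Gamma)]$.\\
\textup{(3)} For $n$ even, $\K[X_{SO(n,\K)}(\Gamma)]$ is generated by the functions $\tau_w$ and the functions $Q_n(w_1,\dots,w_{n/2})$ with all $|w_j|\leq\nu_n-1$.
\end{theorem}

Part (2) is credited in \cite{Si} to Florentino and Lawton.

Razmyslov proved that $\nu_n\leq n^2$ \cite{Ra}, and Goel recently lowered this to $n^2-2$ for $n\geq3$ \cite{Go}. Kuzmin proved that $\nu_n\geq n(n+1)/2$ and conjectured that equality holds \cite{Ku}. The conjecture is known for $n\leq4$; see \cite{VL}. Hence no estimate of $\nu_n$ can take Theorem \ref{sikora}(1) below length $n(n+1)/2$.

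For small $n$, more economical words are known. In the classical generators for $SL(2,\K)$, each $\gamma_i$ occurs at most once; see \cite[Prop. 2]{Si}. In Lawton's generators for $SL(3,\K)$, which use inverses, each $\gamma_i$ occurs at most twice \cite{La}. Gongopadhyay and Lawton used inverses to shorten the generators for pairs in $SL(4,\K)$ \cite{GL}. We determine how the sequence $1,2,\dots$ continues.

\section{Generators of $\K[X_G(\Gamma)]$ -- Main Results}\label{s_main}

Put
$$q_n=\lfloor n^2/4\rfloor,$$
and let $\B_n$ be the set of words $w$ such that
$$\deg_i w\leq q_n\ \text{ for all } i=1,\dots,N,\qquad\text{and}\qquad |w|\leq\nu_n .$$

\begin{theorem}[Proof in Sec. \ref{s_gen}]\label{main}
For every $\Gamma$, the algebra $\K[X_{SL(n,\K)}(\Gamma)]$ is generated by the functions $\tau_w$, $w\in\B_n$.
\end{theorem}

The bound $q_n$ holds for all the generators at once and does not depend on any estimate of $\nu_n$. It cannot be lowered even for one generator, however often the other generators are allowed to occur.

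\begin{theorem}[Proof in Sec. \ref{s_sharp}]\label{sharp}
Let $\Gamma$ be free on $\gamma_1,\dots,\gamma_N$, where $N\geq2$. Let $\B$ be a set of words whose traces generate $\K[X_{SL(n,\K)}(\Gamma)]$.\\
\textup{(1)} Some $w\in\B$ has $\deg_1w\geq q_n$ and $\deg_2w\geq n-1$.\\
\textup{(2)} If all words in $\B$ are positive, then some $w\in\B$ has $\deg_1w\geq n(n-1)/2$ and $\deg_2w\geq n-1$.
\end{theorem}

Since $2q_n=\lfloor n^2/2\rfloor$, Theorem \ref{main} gives:

\begin{corollary}\label{two}
If $\Gamma$ has two generators, then $\K[X_{SL(n,\K)}(\Gamma)]$ is generated by the traces of words of length at most $\lfloor n^2/2\rfloor$.
\end{corollary}

This is smaller than the bound that Theorem \ref{sikora}(1) would give under Kuzmin's conjecture. For $n\geq3$, positive words cannot achieve it: by Theorem \ref{sharp}(2), they must reach length $n(n+1)/2-1$ for the free group of rank two.

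The other classical groups are covered by the same words.

\begin{theorem}[Proof in Sec. \ref{s_gen}]\label{classical}
The algebra $\K[X_G(\Gamma)]$ is generated by the functions $\tau_w$, $w\in\B_n$,\\
\textup{(1)} alone, if $G=Sp(n,\K)$, or if $G=SO(n,\K)$ and $n$ is odd;\\
\textup{(2)} together with the functions $\det\rho(\gamma_i)^{\pm1}$, if $G=GL(n,\K)$ or $O(n,\K)$;\\
\textup{(3)} together with the functions $Q_n(w_1,\dots,w_{n/2})$ for $w_1,\dots,w_{n/2}\in\B_n$, if $G=SO(n,\K)$ and $n$ is even.
\end{theorem}

\begin{remark}
The invariant ring of the possibly non-reduced scheme $\Hom(\Gamma,G)$ is a quotient of $\K[G^N]^G$, because $G$ is reductive. So the case of free groups implies Theorems \ref{main} and \ref{classical} for character schemes as well.
\end{remark}

For surface groups, the result can be stated without choosing generators.

\begin{corollary}[Proof in Sec. \ref{s_surface}]\label{surface}
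Let $c_1,\dots,c_h$ be disjoint simple closed curves with connected complement on a closed connected oriented surface $\Sigma$. Then $\K[X_{SL(n,\K)}(\pi_1\Sigma)]$ is generated by the traces of loops which cross each $c_i$ at most $q_n$ times. If $\Sigma$ has genus at least two, then the loops which cross $c_1$ fewer than $q_n$ times do not suffice.
\end{corollary}

We do not settle Kuzmin's conjecture. The next observation shows that it is exactly what remains in the question of total length for groups of large rank. It also shows that the second inequality in the definition of $\B_n$ cannot be improved uniformly in $N$.

\begin{proposition}[Proof in Sec. \ref{s_large}]\label{large}
If $\Gamma$ is free of rank $N\geq\nu_n$, then the traces of words of length less than $\nu_n$, with inverses allowed, do not generate $\K[X_{SL(n,\K)}(\Gamma)]$.
\end{proposition}

Two further questions are left open.

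\begin{problem}
(1) Find the least sufficient word length for $SL(n,\K)$ and the free group of rank two. By Theorems \ref{main} and \ref{sharp}, it lies between $q_n+n-1$ and $2q_n$. These bounds agree for $n=2$ and $n=3$.\\
(2) Find the optimal replacement for $q_n$ for the symplectic and orthogonal groups.
\end{problem}

\section{Reduction of Words in Invertible Matrices}\label{s_red}

Theorems \ref{main} and \ref{classical} follow from a statement about matrices which does not involve $\Gamma$. Let $P$ be the algebra of regular functions on $GL(n,\K)\times M(n,\K)^k$, and let $X,Y_1,\dots,Y_k$ be the corresponding generic matrices. A \emph{monomial} is a product of matrices $X$, $X^{-1}$ and $Y_j$. Its \emph{$X$-length} is the number of factors equal to $X$ or $X^{-1}$. Let $\A\subset P$ be the subalgebra generated by $\det(X)^{\pm1}$ and the traces of monomials of $X$-length at most $q_n$.

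\begin{theorem}[Proof in Sec. \ref{s_key}]\label{key}
The trace of every monomial belongs to $\A$.
\end{theorem}

\begin{example}
For $n=2$ we have $q_2=1$. The first non-trivial case is the identity
$$\tr(XY_1XY_2)=\tr(XY_1)\tr(XY_2)-\det(X)\bigl(\tr(Y_1)\tr(Y_2)-\tr(Y_1Y_2)\bigr).$$
\end{example}

Theorem \ref{key} reduces one letter without increasing the number of occurrences of any other. It can therefore be applied to all letters in turn.

\begin{proposition}\label{rewrite}
Let $w$ be a word, and let $W$ be the set of words $u$ such that $\deg_iu\leq\min(\deg_iw,q_n)$ for all $i$. There is an identity
$$\rho(w)=\sum_{u\in W}c_u\,\rho(u),$$
valid for all representations $\rho:\Gamma\to GL(n,\K)$, in which each $c_u$ is a polynomial in the functions $\det\rho(\gamma_i)^{\pm1}$ and $\tau_v$, $v\in W$. In particular, $\tau_w$ is such a polynomial.
\end{proposition}

\begin{proof}
We use induction on $|w|$. If $w\in W$, there is nothing to prove. Otherwise choose $i$ with $\deg_iw>q_n$. Form a monomial $M$ from $w$ by replacing $\gamma_i^{\pm1}$ with $X^{\pm1}$, and replacing the remaining letters, one by one, with distinct matrices $Y_1,\dots,Y_{k-1}$.

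By Theorem \ref{key}, $\tr(MY_k)$ is a linear combination of products of generators of $\A$. These generators are homogeneous in each $Y_j$, so we may keep only the products which are linear in every $Y_j$. In each of them exactly one factor involves $Y_k$, and this factor can be written as $\tr(M'Y_k)$. Since the trace form is non-degenerate, we obtain
$$M=\sum_{M'}c_{M'}M'.$$
Here each $c_{M'}$ is a polynomial in $\det(X)^{\pm1}$ and traces of monomials. All monomials on the right, including those inside the traces, have $X$-length at most $q_n$ and contain each $Y_j$ at most once.

Now substitute $\rho(\gamma_i)$ for $X$, and the images of the original letters for the $Y_j$. Every word $u$ which appears on the right satisfies
$$\deg_iu\leq q_n<\deg_iw,\qquad \deg_ju\leq\deg_jw\ \text{ for } j\neq i.$$
These words are shorter than $w$. Applying the inductive hypothesis to them and to their traces completes the proof.
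\end{proof}

\section{Proof of Theorem \ref{key}}\label{s_key}

The proof builds on the idea behind Razmyslov's bound $\nu_n\leq n^2$: all long cycles in a symmetric group have the same sign, so a Young diagram can be exchanged for its transpose modulo shorter traces. See \cite{Ra}, and \cite{Go} for a recent account. We apply this exchange only to the tensor factors occupied by $X$. We then measure a diagram not by its size, but by the number of factors $X^{\pm1}$ needed to express it up to a power of the determinant.

Write $\alpha'$ for the transpose of a partition $\alpha$, and let $r=\lfloor n/2\rfloor$. Note that $q_n=r(n-r)$. If $\alpha=(\alpha_1\geq\dots\geq\alpha_n\geq0)$ has at most $n$ rows, put
$$\|\alpha\|=\sum_{i=1}^r(\alpha_i-\alpha_{n+1-i}).$$
Call a partition \emph{good} if either it has more than $n$ rows, or it has at most $n$ rows and $\|\alpha\|\leq q_n$.

\begin{lemma}\label{transpose}
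For every partition $\alpha$, at least one of $\alpha$ and $\alpha'$ is good.
\end{lemma}

\begin{proof}
We may assume that $\alpha$ fits in the $n\times n$ square, since otherwise $\alpha$ or $\alpha'$ has more than $n$ rows. Let $s_i=1$ for $i\leq r$, let $s_i=-1$ for $i>n-r$, and let $s_i=0$ for the middle index when $n$ is odd. Summing over the boxes $(i,j)$ of $\alpha$, we get
$$\|\alpha\|+\|\alpha'\|=\sum_{(i,j)\in\alpha}(s_i+s_j)\leq\sum_{i,j=1}^n\max(s_i+s_j,0).$$
In the last sum, $r^2$ terms equal $2$, another $2r(n-2r)$ terms equal $1$, and the rest vanish. So the sum is $2r(n-r)=2q_n$, and one of $\|\alpha\|$ and $\|\alpha'\|$ is at most $q_n$.
\end{proof}

Let $V=\K^n$. Fix $a,b\geq0$ with $m=a+b\geq1$, and fix a sequence $U_1,\dots,U_b$ of matrices from $\{Y_1,\dots,Y_k\}$. The group $S_m$ acts on $V^{\otimes m}$ by permuting the factors. Define a linear map $T:\K S_m\to P$ by
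$$T(z)=\tr\bigl(z\circ(X^{\otimes a}\otimes U_1\otimes\dots\otimes U_b)\bigr).$$
Its values are conjugation invariant. For $\sigma\in S_m$, the function $T(\sigma)$ is a product of traces of monomials without $X^{-1}$. There is one monomial for each cycle of $\sigma$, and its length is the length of the cycle. Conversely, the trace of any product of the $m$ matrices $X,\dots,X,U_1,\dots,U_b$, in any order, is $T(\sigma)$ for an $m$-cycle $\sigma$; see \cite[\S1]{Pr}.

Let $S_a\subset S_m$ permute the first $a$ factors. For a partition $\alpha$ of $a$ with irreducible character $\chi_\alpha$, let
$$e_\alpha=\frac{\chi_\alpha(1)}{a!}\sum_{\pi\in S_a}\chi_\alpha(\pi^{-1})\,\pi$$
be the corresponding central idempotent of $\K S_a$. These idempotents sum to $1$. By Schur--Weyl duality \cite[Lecture 6]{FH}, $e_\alpha V^{\otimes a}=0$ if $\alpha$ has more than $n$ rows. Otherwise $e_\alpha V^{\otimes a}$ is a direct sum of copies of the irreducible $GL(V)$-module $V_\alpha$ of highest weight $\alpha$.

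\begin{lemma}\label{good}
If $\alpha$ is a good partition of $a$, then $T(\sigma e_\alpha)\in\A$ for every $\sigma\in S_m$.
\end{lemma}

\begin{proof}
If $\alpha$ has more than $n$ rows, then $T(\sigma e_\alpha)=0$. Otherwise put $c=\alpha_{r+1}$ and
$$p=\sum_{i=1}^n\max(\alpha_i-c,0),\qquad p'=\sum_{i=1}^n\max(c-\alpha_i,0).$$
Since $\alpha_i\geq c\geq\alpha_{n+1-i}$ for $i\leq r$, and $c$ is the middle entry of $\alpha$ when $n$ is odd, we have
$$p+p'=\|\alpha\|\leq q_n.$$

The module $V_\alpha\otimes\det^{-c}$ has highest weight $(\alpha_1-c,\dots,\alpha_n-c)$. The positive part of this weight is a highest weight of $V^{\otimes p}$, and its negative part is a highest weight of $(V^*)^{\otimes p'}$. The tensor product of the two highest weight vectors generates a copy of $V_\alpha\otimes\det^{-c}$ in $V^{\otimes p}\otimes(V^*)^{\otimes p'}$. Hence each matrix coefficient of $V_\alpha\otimes\det^{-c}$, evaluated at $X$, is a linear combination of products of $p$ entries of $X$ and $p'$ entries of $X^{-1}$.

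The entries of $e_\alpha X^{\otimes a}$ are linear combinations of matrix coefficients of $V_\alpha$ at $X$. Therefore
\begin{equation}\label{H}
\det(X)^{-c}\,T(\sigma e_\alpha)=H(X,X^{-1},Y_1,\dots,Y_k),
\end{equation}
where $H$ is a polynomial on $M(n,\K)^{k+2}$, homogeneous of degree $p$ in its first argument and of degree $p'$ in its second.

The substitution in \eqref{H} commutes with conjugation, and the left side is invariant. So we may replace $H$ by its image under the Reynolds operator, which is invariant and has the same degrees. By Theorem \ref{PR}, $H$ is then a linear combination of products of traces, each product having degrees $p$ and $p'$ in the first two arguments. After the substitution, all monomials in these traces have $X$-length at most $p+p'\leq q_n$. Thus the right side of \eqref{H} lies in $\A$, and so does $T(\sigma e_\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
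First consider monomials without $X^{-1}$, and use induction on their length $m$. Write the trace of such a monomial as $T(\sigma)$, where $\sigma$ is an $m$-cycle. By the inductive hypothesis, $T(\omega)\in\A$ for every $\omega\in S_m$ which is not an $m$-cycle. (For $m=1$ there is no such $\omega$.)

Since $\chi_{\alpha'}=\sgn\cdot\chi_\alpha$, the difference $e_\alpha-e_{\alpha'}$ is a linear combination of odd permutations. If $\pi$ is odd, then $\sigma\pi$ and $\sigma$ have opposite signs, so $\sigma\pi$ is not an $m$-cycle. Consequently
\begin{equation}\label{flip}
T(\sigma e_\alpha)-T(\sigma e_{\alpha'})\in\A
\end{equation}
for every partition $\alpha$ of $a$. By Lemmas \ref{transpose} and \ref{good}, one of the two terms in \eqref{flip} lies in $\A$. Hence both do, and
$$T(\sigma)=\sum_\alpha T(\sigma e_\alpha)\in\A.$$
This completes the induction.

By the Cayley--Hamilton theorem, $\det(X)X^{-1}$ is a polynomial in $X$ whose coefficients are polynomials in the traces of positive powers of $X$. So the trace of an arbitrary monomial is a polynomial in $\det(X)^{-1}$ and the traces just considered.
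\end{proof}

\section{Proof of Theorems \ref{main} and \ref{classical}}\label{s_gen}

Let $G\subset GL(n,\K)$ be one of the groups in these theorems. Let $R\subset\K[X_G(\Gamma)]$ be the subalgebra generated by the functions $\tau_w$, $w\in\B_n$, and $\det\rho(\gamma_i)^{\pm1}$. If $G\subset SL(n,\K)$, the determinants equal $1$ and can be omitted.

We claim that $R$ contains every $\tau_w$. By the Cayley--Hamilton theorem and Theorem \ref{PR}, $\tau_w$ is a polynomial in the functions $\det\rho(\gamma_i)^{-1}$ and the traces of positive words of length at most $\nu_n$. Apply Proposition \ref{rewrite} to each of these words. It produces words which are no longer than the original one and have all $\deg_i\leq q_n$. They belong to $\B_n$, which proves the claim.

By Theorem \ref{sikora}(1) and (2), we now have $R=\K[X_G(\Gamma)]$ for the special linear, symplectic, orthogonal and odd special orthogonal groups.

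For $G=GL(n,\K)$, the algebra $\K[G^N]^G$ is obtained from the invariants of $N$ matrices by inverting their determinants. It maps onto $\K[X_G(\Gamma)]$ because $G$ is reductive. So again $R=\K[X_G(\Gamma)]$.

Finally, let $G=SO(n,\K)$ with $n$ even. By Theorem \ref{sikora}(3), the ring $\K[X_G(\Gamma)]$ is generated over $R$ by the functions $Q_n(w_1,\dots,w_{n/2})$ with $|w_j|<\nu_n$. By Proposition \ref{rewrite}, each $\rho(w_j)$ is an $R$-linear combination of matrices $\rho(u)$, $u\in\B_n$. The multilinearity of $Q_n$ gives Theorem \ref{classical}(3).
\qed

\section{Proof of Theorem \ref{sharp}}\label{s_sharp}

Let $n=2$. Both parts then say that some word in $\B$ involves both $\gamma_1$ and $\gamma_2$. Let $A$ be a diagonal matrix in $SL(2,\K)$ other than $\pm I$, and consider the two representations
$$(A,A,I,\dots,I)\quad\text{and}\quad(A,A^{-1},I,\dots,I).$$
They are distinguished by $\tau_{\gamma_1\gamma_2}$, but not by the trace of any word which omits $\gamma_1$ or $\gamma_2$. This proves the theorem for $n=2$.

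From now on let $n\geq3$. We construct a tangent vector to the character variety which no word with few letters can detect. The construction adapts the pattern of Kuzmin's word $yxyx^2\cdots yx^{n-1}$ \cite{Ku} to exponents of both signs.

Let $\ell$ be the odd one of the numbers $n-1$ and $n$, so that $\ell\geq3$. Fix
$$A=\operatorname{diag}(t_1,\dots,t_n)\in SL(n,\K)$$
with distinct $t_i$. For $\pi\in S_n$, let $C_\pi$ be the matrix with entry $1$ at each of the positions
$$(\pi(1),\pi(2)),\ \dots,\ (\pi(\ell-1),\pi(\ell)),\ (\pi(\ell),\pi(1)),$$
and zeros elsewhere. It is traceless, so we can define $\rho_\pi:\Gamma\to SL(n,\K[[s]])$ by
$$\rho_\pi(\gamma_1)=A,\qquad\rho_\pi(\gamma_2)=\exp(sC_\pi),\qquad\rho_\pi(\gamma_i)=I\ \text{ for } i>2.$$
At $s=0$ this is a representation $\rho_0$ which does not depend on $\pi$.

Let $\zeta$ be a primitive $\ell$-th root of unity. Conjugation by a diagonal matrix with $\zeta^j$ in position $\pi(j)$, for $j=1,\dots,\ell$, fixes $A$ and multiplies $C_\pi$ by $\zeta^{\pm1}$. Hence $F(\rho_\pi)\in\K[[s^\ell]]$ for every $F\in\K[X_{SL(n,\K)}(\Gamma)]$. Define
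$$D(F)=\sum_{\pi\in S_n}\sgn(\pi)\cdot\bigl(\text{the coefficient of } s^\ell \text{ in } F(\rho_\pi)\bigr).$$
Since no power of $s$ strictly between $s^0$ and $s^\ell$ occurs,
$$D(FF')=D(F)F'(\rho_0)+F(\rho_0)D(F').$$
So the kernel of $D$ is a subalgebra.

\begin{lemma}\label{det}
Let $d_1,\dots,d_\ell\in\Z$, and put $d_n=0$ if $\ell=n-1$. Then
$$\sum_{\pi\in S_n}\sgn(\pi)\,\tr(A^{d_1}C_\pi\cdots A^{d_\ell}C_\pi)=\ell\cdot\det\bigl(t_i^{d_j}\bigr)_{i,j=1}^n.$$
\end{lemma}

\begin{proof}
Let $\kappa\in S_n$ be the cycle $(1\,2\,\dots\,\ell)$. Multiplying out gives
$$\tr(A^{d_1}C_\pi\cdots A^{d_\ell}C_\pi)=\sum_{c=0}^{\ell-1}\ \prod_{j=1}^n t_{\pi\kappa^c(j)}^{\,d_j}.$$
The permutation $\kappa$ is even because $\ell$ is odd. So for each $c$, the signed sum of the products over $\pi$ equals the determinant.
\end{proof}

Take $d_j=j$ for $j\leq\ell$ and
$$F(\rho)=\tr\Bigl(\prod_{j=1}^\ell\rho(\gamma_1)^{j}\bigl(\rho(\gamma_2)-I\bigr)\Bigr).$$
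By Lemma \ref{det}, $D(F)$ is a non-zero multiple of the Vandermonde determinant of $t_1,\dots,t_n$. Thus $D\neq0$. Since the traces of the words in $\B$ generate the ring, some $w\in\B$ has $D(\tau_w)\neq0$.

Let $k=\deg_2w$. Clearly $k\geq1$. After a cyclic permutation of the factors,
$$\tau_w(\rho_\pi)=\tr\bigl(A^{f_1}\exp(\pm sC_\pi)\cdots A^{f_k}\exp(\pm sC_\pi)\bigr),$$
where $f_i\in\Z$ and $\sum_i|f_i|\leq\deg_1w$. If $w$ is positive, then all $f_i\geq0$.

Expand the exponentials. The coefficient of $s^\ell$ is a linear combination of traces $\tr(A^{d_1}C_\pi\cdots A^{d_\ell}C_\pi)$, with coefficients and exponents independent of $\pi$. In each of these traces, the $d_j$ are the sums of the $f_i$ over pairwise disjoint, possibly empty, sets of indices. Therefore:
\begin{itemize}
\item $\sum_j|d_j|\leq\deg_1w$;
\item at most $k$ of the $d_j$ are non-zero;
\item all $d_j\geq0$ if $w$ is positive.
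\end{itemize}

Since $D(\tau_w)\neq0$, Lemma \ref{det} shows that in at least one of these traces the $n$ integers $d_1,\dots,d_n$ are distinct. At least $n-1$ of them are non-zero, so $k\geq n-1$. The sum of the absolute values of $n$ distinct integers is at least the sum of the first $n$ terms of
$$0,1,1,2,2,3,3,\dots,$$
which is $q_n$. This proves (1). The sum of $n$ distinct non-negative integers is at least $n(n-1)/2$, which proves (2).
\qed

\section{Proof of Corollary \ref{surface}}\label{s_surface}

Choose a base point off the curves. For $i\leq h$, choose a loop $\gamma_i$ which crosses $c_i$ once and misses the other curves. These loops generate $\pi_1\Sigma$ together with finitely many loops in the complement of the curves. A word $w$ in these generators is represented by a loop which crosses $c_i$ exactly $\deg_iw$ times. So the first statement follows from Theorem \ref{main}.

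If the genus is at least two, choose a simple closed curve $c$ disjoint from $c_1$ such that $c_1\cup c$ has connected complement. Recording the crossings of a loop with $c_1$ and $c$ defines an epimorphism from $\pi_1\Sigma$ onto the free group $F_2$ of rank two. A loop which crosses $c_1$ exactly $j$ times maps to a word with $\deg_1\leq j$. By reductivity, the induced map
$$\K[X_{SL(n,\K)}(\pi_1\Sigma)]\to\K[X_{SL(n,\K)}(F_2)]$$
is onto. The second statement now follows from Theorem \ref{sharp}(1).
\qed

\section{Proof of Proposition \ref{large}}\label{s_large}

Let $m=\nu_n$, so that $m\geq3$. By Theorem \ref{PR}, there is a linear functional $f$ on the multilinear invariants of $Z_1,\dots,Z_m$ which vanishes on products of invariants of positive degree and satisfies $f(\tr(Z_1\cdots Z_m))=1$. Put $Z_i^\circ=Z_i-\frac1n\tr(Z_i)I$. For $F\in\K[X_{SL(n,\K)}(\Gamma)]$, let $D(F)$ be the value of $f$ on the multilinear part of the power series
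$$F(\exp Z_1^\circ,\dots,\exp Z_m^\circ,I,\dots,I).$$

Because $f$ vanishes on products, $D$ satisfies the Leibniz rule at the trivial representation. Its kernel is therefore a subalgebra. A word $w$ of length less than $m$ omits one of $\gamma_1,\dots,\gamma_m$, so $D(\tau_w)=0$. On the other hand, for $F(\rho)=\tr\prod_{i=1}^m(\rho(\gamma_i)-I)$ we have
$$D(F)=f\bigl(\tr(Z_1^\circ\cdots Z_m^\circ)\bigr)=f\bigl(\tr(Z_1\cdots Z_m)\bigr)=1.$$
So $F$ is not a polynomial in the traces of words of length less than $m$.
\qed

\begin{thebibliography}{99}

\bibitem[Fo]{Fo} E. Formanek, Generating the ring of matrix invariants, in \emph{Ring Theory (Antwerp, 1985)}, Lecture Notes in Math. 1197, Springer, 1986, 73--82.

\bibitem[FH]{FH} W. Fulton, J. Harris, \emph{Representation Theory: A First Course}, Graduate Texts in Math. 129, Springer, 1991.

\bibitem[Go]{Go} D. Goel, Improving Razmyslov's (1974) bound: the Nagata--Higman index is at most $n^2-2$ for $n\geq3$, arXiv:2611.26641.

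\bibitem[GL]{GL} K. Gongopadhyay, S. Lawton, Invariants of pairs in $SL(4,\mathbb C)$ and $SU(3,1)$, arXiv:1602.08392.

\bibitem[Ku]{Ku} E. N. Kuzmin, On the Nagata--Higman theorem (Russian), in \emph{Mathematical Structures, Computational Mathematics, Mathematical Modelling}, Sofia, 1975, 101--107.

\bibitem[La]{La} S. Lawton, Minimal affine coordinates for $SL(3,\mathbb C)$ character varieties of free groups, \emph{J. Algebra} 320 (2008), 3773--3810.

\bibitem[Pr]{Pr} C. Procesi, The invariant theory of $n\times n$ matrices, \emph{Adv. Math.} 19 (1976), 306--381.

\bibitem[Ra]{Ra} Yu. P. Razmyslov, Trace identities of full matrix algebras over a field of characteristic zero, \emph{Math. USSR Izv.} 8 (1974), 727--760.

\bibitem[Si]{Si} A. S. Sikora, Generating sets for coordinate rings of character varieties, \emph{J. Pure Appl. Algebra} 217 (2013), 2076--2087; arXiv:1106.4837.

\bibitem[VL]{VL} M. R. Vaughan-Lee, An algorithm for computing graded algebras, \emph{J. Symbolic Comput.} 16 (1993), 345--354.

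\end{thebibliography}

\end{document}
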